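\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\Int}{\operatorname{Int}}

\title[Essential annuli in genus two handlebody exteriors]
{A short proof of the classification of essential annuli in genus two handlebody exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Koda and Ozawa that an essential annulus in the exterior of a genus two handlebody in the $3$-sphere has exactly one of four types. The difficult cases all follow from one lemma on surfaces of Euler characteristic $-2$ in knot exteriors, for which we give an elementary proof.
\end{abstract}

\maketitle

\begin{small}
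\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57K10; 57K30; 57M15
\end{small}

\section*{Introduction}

A knot exterior can contain only two kinds of essential annuli, cabling annuli and decomposing annuli. For a \emph{genus two handlebody-knot}, that is, a genus two handlebody $V$ in $S^3$, the corresponding list is due to Koda and Ozawa \cite[Theorem 3.3]{KO15}. It has four types. The first three are visible from a disk that compresses $\partial V$ and misses the annulus. The fourth comes from the Eudave-Mu\~noz knots. The purpose of this paper is to give a simpler proof of this classification (Theorem \ref{thm:main}).

Koda and Ozawa base their treatment of M\"obius bands and tori on this theorem. It has since been applied to automorphisms of surfaces in $S^3$ \cite{FK20}, to JSJ decompositions of handlebody-knot exteriors \cite{KOW24}, and to Brunnian theta curves \cite{CT25}. These papers quote the theorem, and we know of no proof other than the original one.

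That proof has three hard points, each concerning the surface $P$ obtained by cutting $\partial V$ along the boundary of the annulus. A pair of pants is excluded by Gabai's theorem on $0$-surgery \cite[Corollary 8.3]{Gab87}. A four-punctured sphere is excluded in an appendix by Gordon, using the combinatorial part of the knot complement theorem \cite{GL89} and a theorem of Parry \cite{Par90}. When $P$ is a twice-punctured torus, a certain knot must be shown not to be a satellite. This is the longest step. It rests on a theorem from Hayashi and Shimokawa's proof of the cabling conjecture for symmetric knots \cite{HS98}, together with results from \cite{Kob84} and \cite{GLi84}.

We use none of these results. Our starting point is that $\chi(P)=-2$ in every case. For such a surface, a short count shows that any suitable disk in $S^3$ contains a \emph{web} (Lemma \ref{lem:web}). A disk in a level sphere then settles the first two points together. For the third we take instead a disk spanning a well-chosen trivial knot. If the knot in question were a satellite, the resulting webs would produce a Seifert summand with three exceptional fibers in a connected sum of lens spaces. The same contradiction shows that $P$ can be kept incompressible under the re-embedding in the fourth type. Apart from classical facts, we use Gabai's thin position lemma and, as \cite{KO15} does, the theorem of \cite{GL04}. The latter is needed only at the last step, to identify a hyperbolic knot as an Eudave-Mu\~noz knot.

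Webs are due to Gordon and Luecke, and Lemma \ref{lem:web} is a version of the case $\chi=-2$ of their great web theorem; see \cite{GL89, GL95} and the survey \cite{Gor97}. Our proof, in Appendix A, borrows their types, index count and derivative. What we add is that, when $\chi=-2$, a union bound replaces Parry's theorem and their induction over nested disks is unnecessary. The construction of Seifert pieces from Scharlemann cycles is also standard (see \cite{GL95}). The elementary arguments for the first three types, and the positioning of the torus in Lemma \ref{lem:hyperbolic}, are adapted from \cite{KO15}.

All manifolds and maps are piecewise linear, and all surfaces are compact and orientable.

\begin{notation}
We write $N(X)$ for a regular neighborhood of $X$. For a knot or link $K$ in $S^3$ we put $E(K)=S^3\setminus\Int N(K)$, and for a $3$-dimensional submanifold $X$ we put $E(X)=S^3\setminus \Int X$. A slope on the boundary of a solid torus is \emph{integral} if it meets the meridian once, and \emph{non-integral} if it meets the meridian at least twice. We count $S^3$ and $S^2\times S^1$ as lens spaces.
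\end{notation}

\section{Preliminaries}

A properly embedded surface is \emph{essential} if it is incompressible, boundary-incompressible and not boundary-parallel. We use the following textbook facts freely; see \cite{Jac80, BZ85}. Incompressible surfaces are $\pi_1$-injective. A torus in $S^3$ bounds a solid torus. In a knot exterior, an incompressible surface whose components have negative Euler characteristic is boundary-incompressible. Essential surfaces with boundary in torus knot exteriors have integral slopes. A Seifert manifold over $S^2$ with three exceptional fibers is prime and is not a lens space.

We also need the five published results below.

\begin{lemma}[see {\cite[Chapter 15]{BZ85}}]\label{lem:annuli}
Let $A\subset E(K)$ be an incompressible annulus that is not boundary-parallel. Then either $A$ is the cabling annulus of a torus knot or a cable knot, and has integral slope, or $A$ is meridional and $K$ is composite. If $E(K)$ contains no essential torus, then $K$ is a torus knot.
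\end{lemma}

\begin{lemma}[Thin position, {\cite[Lemma 4.4]{Gab87}}]\label{lem:thin}
Let $K$ be a non-trivial knot, and let $P\subset E(K)$ be an essential surface with non-empty, non-meridional boundary. Then there is a sphere $Q\subset S^3$, transverse to $P$, such that $Q\cap N(K)$ is a non-empty union of meridian disks, each meeting $\partial P$ minimally, and every arc of $P\cap Q$ is essential in $P$.
\end{lemma}

\begin{lemma}[\cite{Jac84}, \cite{Gor87}]\label{lem:handle}
Let $H$ be a genus two handlebody, and let $H[c]$ be obtained by attaching a $2$-handle along an essential simple closed curve $c\subset\partial H$.
\begin{enumerate}
\item If $\partial H\setminus c$ is incompressible in $H$, then $H[c]$ has incompressible boundary.
\item If $H[c]$ is a solid torus, then the co-core of the $2$-handle is a trivial arc in it.
\end{enumerate}
\end{lemma}

The next lemma is a case of Whitehead's cut vertex lemma. Its hypothesis says that the Whitehead graph contains a cycle through all four vertices.

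\begin{lemma}[see \cite{Sta99}]\label{lem:whitehead}
A reduced cyclic word in the free group $\langle x,s\rangle$ that contains $xs$, $sx$, $x^{-1}s$ and $sx^{-1}$ is not conjugate into a proper free factor.
\end{lemma}

The \emph{Eudave-Mu\~noz knots} are the hyperbolic knots $k(l,m,n,p)$ constructed in \cite{Eud97}. Each comes with a half-integral \emph{toroidal slope}.

\begin{theorem}[{\cite[Theorem 1.1]{GL04}}]\label{thm:GL}
If a non-integral surgery on a hyperbolic knot $K$ contains an incompressible torus, then $K$ is an Eudave-Mu\~noz knot and the surgery slope is its toroidal slope.
\end{theorem}

\section{Essential surfaces of Euler characteristic $-2$ in knot exteriors}

Let $K$ be a knot. We call a properly embedded surface $P\subset E(K)$ a \emph{dividing surface} if
\begin{itemize}
\item $P$ is incompressible, $\chi(P)=-2$, and each component of $P$ has non-empty boundary and negative Euler characteristic;
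\item $E(K)=M_1\cup M_2$, where $M_1$ and $M_2$ are $3$-manifolds with $M_1\cap M_2=P$; and
\item the geometric intersection number of $\partial P$ with a meridian is at least $4$.
\end{itemize}
Such a surface is essential, and $K$ is non-trivial. We orient $P$ as part of $\partial M_1$, so that $\partial P$ is null-homologous in $\partial N(K)$.

A disk $D\subset S^3$, transverse to $P$ and with $\partial D$ disjoint from $P\cup N(K)$, is \emph{good} if
\begin{itemize}
\item $D\cap N(K)$ is a non-empty union of meridian disks, each meeting $\partial P$ minimally;
\item every arc of $D\cap P$ is essential in $P$; and
\item no circle of $D\cap P$ bounds a disk in $D\setminus K$.
\end{itemize}

\begin{lemma}\label{lem:good}
Every dividing surface $P$ admits a good disk. Moreover, any trivial knot $\ell$ that is disjoint from $P\cup N(K)$ and is not null-homotopic in $E(K)$ bounds a good disk.
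\end{lemma}

\begin{proof}
Take the sphere $Q$ of Lemma \ref{lem:thin}. Since $P$ is incompressible, an isotopy that does not affect the arcs removes the circles of $P\cap Q$ bounding disks in $Q\setminus K$. Deleting a small open disk from $Q$ gives a good disk.

Every disk $D$ bounded by $\ell$ meets $K$. Choose one satisfying the first condition above, with first $\#(D\cap K)$ and then the number of components of $D\cap P$ minimal. No circle of $D\cap P$ bounds a disk in $P$, since an innermost one could be removed by a disk exchange. As $P$ is incompressible, the third condition follows. An outermost inessential arc in $P$ would cut off a disk guiding an isotopy of $D$ that removes two points of $D\cap K$. So $D$ is good.
\end{proof}

A good disk $D$ contains a graph $\Gamma$, whose vertices are the disks of $D\cap N(K)$ and whose edges are the arcs of $D\cap P$. Orient $D$ and $K$, and give each vertex the sign with which $K$ crosses $D$ there. Since $P$ is oriented, we have the \emph{parity rule}: $\partial P$ crosses $D$ in opposite directions at the two ends of an edge.

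A \emph{face} of a connected subgraph $\Lambda$ is the closure of a component of $D\setminus\Lambda$ not containing $\partial D$. The arcs in which a face meets the vertices are its \emph{corners}. We call $\Lambda$ a \emph{web} if its vertices have the same sign, all but at most two of the edge-ends at these vertices belong to $\Lambda$, and the interiors of its faces miss $P\cup N(K)$. Each face of a web is a disk properly embedded in $M_1$ or $M_2$. Its boundary runs along all of its corners in the same meridional direction.

\begin{lemma}\label{lem:web}
Every good disk contains a web that has a face in $M_1$ and a face in $M_2$.
\end{lemma}

The proof is in Appendix A. It uses only Euler characteristics and Alexander duality.

\begin{lemma}\label{lem:four}
No dividing surface has exactly four boundary components and integral slope.
\end{lemma}

\begin{proof}
Such a surface $P$ is a four-punctured sphere, or the disjoint union of a pair of pants and a once-punctured torus. Number its boundary components $v_1,\dots,v_4$ cyclically on $\partial N(K)$, and label an edge-end $i$ if it lies on $v_i$. Take a web $\Lambda$ in a good disk. The four labels occur in the same cyclic order around all vertices of $\Lambda$. By the parity rule, the two ends of an edge of $\Lambda$ have different labels.

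We first find a Scharlemann cycle, as in \cite[Section 2.6]{CGLS87}. An \emph{$i$-cycle} is a directed embedded cycle in $\Lambda$ that leaves each of its vertices by the end labeled $i$. For some $i$, all ends labeled $i$ at vertices of $\Lambda$ belong to $\Lambda$, and following them produces an $i$-cycle. Choose $i$ and an $i$-cycle enclosing as few faces as possible. Let $j=i\pm1$ be the label next to $i$ on the inner side. Following ends labeled $j$, we stay in the enclosed disk and find a $j$-cycle. By minimality it is the same cycle reversed. So the cycle bounds a face $f$ whose corners all lie in the annulus $B\subset\partial N(K)$ between $v_i$ and $v_j$. We may assume that $\{i,j\}=\{1,2\}$.

The edges of $f$ join $v_1$ to $v_2$, and we claim that they are parallel in $P$. This is clear in a pair of pants. In a four-punctured sphere we use Gordon's count from \cite[Appendix A]{KO15}. Two non-parallel edges would cut $P$ into two annuli, one containing $v_3$ and the other $v_4$. As all edges of $\Gamma$ are essential, each edge meeting $v_3\cup v_4$ would have its other end on $v_1\cup v_2$. All the $v_i$ carry equally many edge-ends, so none would be left for the edges of $f$. This proves the claim.

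Thus the edges of $f$ lie in a pair of pants $P_0\subset P$ bounded by $v_1$, $v_2$ and a curve $\gamma$ that is homotopically non-trivial in $P$. The curve $\partial f$ always crosses $B$ in the same direction, so it is non-separating in the once-punctured torus $P_0\cup B$. Hence $\gamma$ is a commutator of $\partial f$ and another loop, and is null-homotopic in $E(K)$. This contradicts incompressibility.
\end{proof}

\emph{For the rest of this section, $P$ is a dividing surface that is a twice-punctured torus.} Its slope is then non-integral. Let $B_i$ be the annulus $M_i\cap\partial N(K)$. A disk properly embedded in $M_i$ is \emph{coherent} if its boundary meets $B_i$ in a non-empty union of spanning arcs, all traversed in the same direction. There are at least two such arcs, because $P$ is boundary-incompressible. The faces of a web are coherent.

\begin{lemma}\label{lem:curve}
No non-separating simple closed curve $c\subset \Int P$ has both of the following properties.
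\begin{enumerate}
\item Each $M_i$ contains a solid torus $T_i$, unknotted in $S^3$, that meets $\partial M_i$ in an annular neighborhood of $c$.
\item Surgery on $c$, along the slope given by $P$, yields a connected sum of lens spaces.
\end{enumerate}
In particular, every non-separating curve on $P$ is knotted in $S^3$.
\end{lemma}

\begin{proof}
Suppose that $c$ has both properties, and let $\ell_i$ be the core of $T_i$. Since $c$ is homotopic to a power of $\ell_i$, the trivial knot $\ell_i$ is not null-homotopic in $E(K)$. By Lemmas \ref{lem:good} and \ref{lem:web}, there is a coherent disk $f_i\subset M_i\setminus N(\ell_i)$.

Let $C\subset T_i$ be an annulus joining $c$ to $\partial N(\ell_i)$, and choose $f_i$ to meet $C$ in as few components as possible. If $\partial f_i$ met $c$, an arc of $f_i\cap C$ would cut off a disk from $C$. Surger $f_i$ along an innermost circle or outermost arc in this disk. This does not change the crossings of $B_i$, so one of the resulting disks is coherent, contrary to minimality. Hence $\partial f_i$ misses $c$.

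Now perform the surgery on $c$. It attaches a $2$-handle to each $M_i$ along $c$ and turns $P$ into an annulus. The resulting manifold is
\[ N(K)\cup M_1[c]\cup M_2[c], \]
where the three pieces have torus boundaries and meet pairwise in annuli. Because of the disk $f_i$, the piece $M_i[c]$ is the connected sum of a closed manifold and a solid torus around which $B_i$ winds at least twice. The annuli $B_i$ also wind at least twice around $N(K)$. The three solid tori therefore form a Seifert manifold over $S^2$ with three exceptional fibers. It is a connected summand of the surgered manifold, which contradicts (2).

If $c$ is unknotted, then (2) holds, and (1) holds with $T_i=N(c)\cap M_i$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
If $M_1$ and $M_2$ are handlebodies, then $K$ is an Eudave-Mu\~noz knot and $\partial P$ has its toroidal slope.
\end{lemma}

\begin{proof}
Suppose that $E(K)$ contains an essential torus $R$. It splits $S^3$ into a solid torus $Z\supset K$ and a non-trivial knot exterior $Y$. Choose $R$ so that $Y$ contains no essential torus, and isotope it to meet $P$ minimally. Since the $M_i$ are handlebodies, $R\cap P\ne\emptyset$. No curve of $R\cap P$ bounds a disk in $R$ or $P$, and every annulus of $P\cap Y$ is essential in $Y$.

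No curve of $R\cap P$ is boundary-parallel in $P$. Otherwise an annulus $C\subset P\cap Z$ joins $R$ to $\partial N(K)$. The frontier of $N(Y\cup C)$ in $E(K)$ is an incompressible annulus of non-integral slope, so it is boundary-parallel by Lemma \ref{lem:annuli}. The parallelism cannot contain $Y$, so $R$ is boundary-parallel, a contradiction.

No other curve of $R\cap P$ separates $P$. Otherwise one such curve cobounds with $\partial P$ a pair of pants in $Z$. This curve is null-homologous in $Z$, so it is a meridian of $Z$ and generates $H_1(Y)$. The adjacent component of $P\cap Y$ therefore has an even number of boundary components. It lies in a once-punctured torus, so it is an annulus. But $Y$ contains no essential meridional annulus, by Lemma \ref{lem:annuli}.

So all the curves are non-separating, and they cut the capped-off torus into annuli. In particular $P\cap Y$ consists of annuli. By Lemma \ref{lem:annuli}, $Y$ is a torus knot exterior, these annuli are cabling annuli, and their slope on $\partial Z$ is integral. Each component of $P\cap Z$ is an annulus with at most two holes. One with no hole would be parallel into $\partial Z$ on both sides, in particular on the side missing $K$, contrary to minimality. If there were one with a single hole, attach a $2$-handle to $Z$ along its slope to obtain a ball. A component of $\partial P$ would then be null-homologous in the complement of $K$ in this ball, although its slope is non-integral.

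Hence $P\cap Z$ is a single annulus with two holes, and $P\cap Y$ is a single cabling annulus. The latter cuts $Y$ into two unknotted solid tori $Y\cap M_1$ and $Y\cap M_2$. Its core is a torus knot, on which surgery along the cabling slope gives a connected sum of two lens spaces. This contradicts Lemma \ref{lem:curve}.

Thus $K$ is not a satellite. It is not a torus knot, since $P$ has non-integral slope, so it is hyperbolic \cite{Thu82}. Apply Lemma \ref{lem:handle}(1) to each $M_i$ and the core of $B_i$. It shows that $P$ caps off to an incompressible torus in the surgery along its slope. Theorem \ref{thm:GL} completes the proof.
\end{proof}

\begin{lemma}\label{lem:reembed}
Suppose that $M_2$ is not a handlebody. Then it is obtained from a non-trivial knot exterior $Y$ by attaching a $1$-handle. Let $Y_0$ be $Y$ with a collar of its boundary removed. Then $Y_0$ can be replaced by a solid torus so that the ambient manifold is again $S^3$ and $P$ is still incompressible.
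\end{lemma}

\begin{proof}
By Lemmas \ref{lem:good} and \ref{lem:web} there is a coherent disk $f\subset M_2$. It is non-separating, so cutting $M_2$ along it gives a manifold $Y$ bounded by a torus. By hypothesis $Y$ is not a solid torus, so $E(Y)$ is one. Let $\mu\in H_1(\partial Y)$ be the meridian of $E(Y)$.

The core $b$ of $B_2$ meets $\partial Y$ in arcs $\beta_1,\dots,\beta_k$, in this order, all running from the first foot of the $1$-handle to the second. Regard the feet as points, and put $u_j=[\beta_j\beta_1^{-1}]\in H_1(\partial Y)$.

Suppose that every $u_j$ is a multiple of $\mu$. Then some curve $c\subset\partial Y$ of slope $\mu$ misses the feet and the arcs, and we may assume that $c\subset P$. In $\partial M_2$ the curve $c$ is not null-homologous. Nor is it homologous to $\pm b$, since it misses $\partial f$. So $c$ is non-separating in $P$. But $c$ bounds a disk in $E(Y)$, contrary to Lemma \ref{lem:curve}.

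Hence $\mu\cdot u_r\neq0$ for some $r$. Choose a slope $g$ with $g\cdot\mu=1$. After adding a multiple of $\mu$ to $g$, we have $g\cdot u_r\geq2$. Replace $Y_0$ by a solid torus with meridian $g$. The ambient manifold is again $S^3$, and $M_2$ becomes a handlebody $M_2'$. Its fundamental group has a basis $x,t$, with $x$ the core of the new solid torus, in which
\[ b=x^{n_1}t\,x^{n_2}t\cdots x^{n_k}t,\qquad n_j=g\cdot u_j. \]
Here $n_1=0$ and $n_r\geq2$. Rewriting $b$ in the basis $x$, $s=xt$ lowers each $n_j$ by one, and Lemma \ref{lem:whitehead} then applies. So $b$ meets every essential disk of $M_2'$, which means that $P$ is incompressible in $M_2'$. The manifold $M_1$ is unchanged.
\end{proof}

\section{Classification of the essential annuli}

Let $V\subset S^3$ be a genus two handlebody, and let $A\subset E(V)$ be an essential annulus. We recall the types of \cite{KO15}. A \emph{handcuff graph} consists of two disjoint loops joined by an edge.

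\begin{description}
\item[{\rm Type 1}] $V=N(G)$ for a handcuff graph $G$, and $A=S\cap E(V)$ for a sphere $S$ that meets $G$ transversely in two points of one edge.

\item[{\rm Type 2}] $V=N(G)$ for a handcuff graph $G$, and $A=D\cap E(V)$ for a disk $D$ that is bounded by a loop of $G$ and whose interior meets $G$ transversely in one point.

\item[{\rm Type 3}] No component of $\partial A$ bounds a disk in $V$, and one of the following holds. Here $X$, $X_1$ and $X_2$ are solid tori, on whose boundaries the curves of $\partial A$ are essential, and $\alpha$ is an arc disjoint from $A$.
\begin{itemize}
\item[3-1.] $A$ is properly embedded in $E(X)$, and $V=X\setminus\Int N(\alpha)$ for a trivial arc $\alpha$ in $X$.
\item[3-2.] $A$ and $\alpha$ are properly embedded in $E(X)$, and $V=X\cup N(\alpha)$.
\item[3-3.] $A$ and $\alpha$ both join $X_1$ to $X_2$ in $E(X_1\sqcup X_2)$, and $V=X_1\cup X_2\cup N(\alpha)$.
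\end{itemize}

\item[{\rm Type 4}] Take an Eudave-Mu\~noz knot $K$ and an incompressible twice-punctured torus of its toroidal slope that splits $E(K)$ into genus two handlebodies $V_0$ and $W_0$. Put $A_0=W_0\cap\partial N(K)$. One of the following holds.
\begin{itemize}
\item[4-1.] $(V,A)=(V_0,A_0)$.
\item[4-2.] $(V,A)=(\iota(V_0),\iota(A_0))$ for a re-embedding $\iota\colon E(U)\to S^3$. Here $U\subset W_0$ is a knot or a two-component link, $W_0\setminus\Int N(U)$ is a compression body, and no component of the exterior of $\iota(E(U))$ is a solid torus.
\end{itemize}
\end{description}

\begin{remark}
The provisos that keep the types apart are worded somewhat differently in \cite{KO15}. We have stated those for Types 3 and 4-2 so that they agree with the characterization of the types by compressing disks. That characterization ends the proof of \cite[Theorem 3.3]{KO15}, and it is how the types are described in \cite{KOW24}.
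\end{remark}

\begin{theorem}[Koda--Ozawa]\label{thm:main}
For any genus two handlebody $V\subset S^3$, an essential annulus in $E(V)$ has one and only one of Types $1$, $2$, $3$ and $4$.
\end{theorem}

Write $\partial A=a_1\sqcup a_2$. Since $A$ is incompressible, neither curve bounds a disk in $E(V)$, and both are essential on $\partial V$. We distinguish three cases.
\begin{description}
\item[{\rm Case 1}] Some $a_i$ bounds a disk in $V$.
\item[{\rm Case 2}] Neither does, but $\partial V$ has a compressing disk in $S^3$ disjoint from $A$.
\item[{\rm Case 3}] $\partial V$ has no compressing disk in $S^3$ disjoint from $A$.
\end{description}
Exactly one case occurs, since a disk in $V$ bounded by $a_i$ can be pushed off $A$.

\begin{lemma}[Case 1]\label{lem:case1}
If both $a_1$ and $a_2$ bound disks in $V$, then $A$ has Type $1$. If just one does, then $A$ has Type $2$.
\end{lemma}

\begin{proof}
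If both do, disjoint disks in $V$ cap off $A$ to a sphere. So $a_1\cup a_2$ is null-homologous mod $2$ in $\partial V$, which in genus two forces $a_1$ and $a_2$ to be parallel. The two disks are then parallel, and they are dual to one edge of a handcuff spine of $V$.

Suppose that only $a_1$ bounds a disk $D\subset V$. Cut $V$ along $D$, and let $X$ be the resulting solid torus that contains $a_2$. The curve $a_2$ is essential on $\partial X$ and bounds the disk $A\cup D$ in $E(X)$, so it is a longitude of $X$. Now $V$ is the boundary connected sum of $X$ and a second solid torus along a disk missing $a_2$. (If $D$ is non-separating, slide its two copies together in the annulus $\partial X\setminus a_2$.) Extend $A\cup D$ by an annulus from $a_2$ to the core of $X$. The cores of the two solid tori, joined by a radial arc avoiding this annulus, form a handcuff spine that meets $D$ once. So $A$ has Type 2.
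\end{proof}

\begin{lemma}[Case 2]\label{lem:case2}
In Case $2$, the annulus $A$ has Type $3$.
\end{lemma}

\begin{proof}
Suppose first that $V$ contains an essential disk disjoint from $A$. It cuts $V$ into one or two solid tori, on which $a_1$ and $a_2$ are essential. If the curves lie on different solid tori, then $A$ has Type 3-3. If they lie on the same solid torus $X$, then the rest of $V$ can be viewed as a $1$-handle attached to $X$, and $A$ has Type 3-2.

Now suppose that $V$ contains no such disk, and let $D\subset E(V)$ be an essential disk disjoint from $A$. Cut $E(V)$ along $D$, and let $Y_1$ be the piece containing $A$. It is bounded by a torus. It is not a solid torus, for otherwise $A$ would be boundary-compressible in $Y_1$, and hence in $E(V)$.

If $D$ is separating, let $Y_2$ be the other piece. Since $\partial D$ bounds no disk in $V$, the two once-punctured tori of $\partial V\setminus\partial D$ are incompressible in $V$. By Lemma \ref{lem:handle}(1), $\partial Y_1\cup\partial Y_2$ is incompressible in $V\cup N(D)$. It compresses in $S^3$, so $Y_2$ is a solid torus. We replace $D$ by a meridian disk of $Y_2$.

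We may thus assume that $D$ is non-separating. Then $X=V\cup N(D)=E(Y_1)$ is a solid torus, and $a_1$ and $a_2$ are essential on $\partial X$. By Lemma \ref{lem:handle}(2), $A$ has Type 3-1.
\end{proof}

\begin{lemma}[Case 3]\label{lem:case3}
In Case $3$, the annulus $A$ has Type $4$.
\end{lemma}

\begin{proof}
Suppose that $a_1$ and $a_2$ are not parallel on $\partial V$. Regard a regular neighborhood of $A$ in $S^3$ as $N(K)$, where $K$ is the core of $A$. The surface $\partial V\cap E(K)$ is incompressible, as we are in Case 3. So it is a dividing surface with four boundary components of integral slope, contrary to Lemma \ref{lem:four}.

Hence $\partial A$ bounds an annulus $A'\subset\partial V$. Let $X\subset E(V)$ be the region bounded by the torus $A\cup A'$, and put $P=\partial V\setminus\Int A'$. Again $P$ is incompressible in $E(X)$. Its components have non-abelian fundamental groups, so $E(X)$ is not a solid torus. Thus $X=N(K)$ for a knot $K$. On $\partial X$ the curves $a_i$ are essential and not meridional, since $A$ is incompressible. They are not integral, since $A$ is not parallel to $A'$. In particular neither is null-homologous in $E(K)$, so $P$ is connected. It is therefore a twice-punctured torus and a dividing surface, with $M_1=V$ and $B_2=A$.

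If $M_2$ is a handlebody, then $A$ has Type 4-1 by Lemma \ref{lem:hyperbolic}. Otherwise, replace $Y_0$ by a solid torus $N(U)$ as in Lemma \ref{lem:reembed}. Then $M_2$ becomes a handlebody in which the exterior of $U$ is a compression body, and Lemma \ref{lem:hyperbolic} applies in the new $3$-sphere. The inclusion of $E(U)$ in the original $3$-sphere has exterior $Y_0$, so $A$ has Type 4-2.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Lemmas \ref{lem:case1}, \ref{lem:case2} and \ref{lem:case3}, the annulus $A$ has at least one type. The number of components of $\partial A$ that bound disks in $V$ is two for Type 1, one for Type 2, and zero for Type 3. Type 3 falls under Case 2, because of the disk dual to $\alpha$. It remains to see that Type 4 falls under Case 3.

In Type 4-1 the twice-punctured torus is incompressible by definition. In Type 4-2 it stays incompressible, since a compressing disk could be pushed off the incompressible tori $\iota(\partial N(U))$. A compressing disk for $\partial V$ disjoint from $A$ would either give a compression of this surface or be a meridian disk of $N(K)$. The latter is impossible because the slope is non-integral.
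\end{proof}

\begin{remark}
The proof shows slightly more. In Type 4-2, the link $U$ can always be taken to be a trivial knot.
\end{remark}

\section*{Appendix A: Proof of Lemma \ref{lem:web}}

Choose a component of $\Gamma$ whose faces contain no other vertices. Since $D$ is good, these faces contain no circles of $D\cap P$. Shrink $D$ to a neighborhood of this component and its faces. Now $\Gamma$ is connected and $D\cap P$ is the union of its edges. All vertices have the same even valence $2d\geq4$.

For a set $S$ of vertices, let $\delta(S)$ be the number of edges with exactly one end in $S$. It is even, and it is at least $2$ if $S$ is non-empty and proper. Fix a vertex $w$ adjacent to the component of $D\setminus\Gamma$ containing $\partial D$. Call $S$ \emph{tight} if it consists of all vertices, or if $\delta(S)=2$ and $w\notin S$. We shall find a tight set whose vertices have the same sign.

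The vertices cut $K$ into \emph{strings}. They cut $\partial P$ into \emph{segments}, each running along a string. The edges cut $P$ into \emph{regions}. Let $n(F)\geq1$ be the number of segments in a region $F$. A disk region has $n(F)\geq2$, because the edges are essential. If there are $e$ edges, then
\begin{equation}\label{eq:euler}
\sum_F\bigl(n(F)-2\chi(F)\bigr)=2e-2(\chi(P)+e)=4 .
\end{equation}

An \emph{orientation} is a choice of direction on each string, and hence on each segment. A disk region is \emph{cyclic} if all its segments point the same way around it.

\begin{claim}\label{cl:orientation}
Some orientation has no cyclic region.
\end{claim}

\begin{proof}
For a set $\mathcal F$ of disk regions, let $H(\mathcal F)$ be the first homology group of $D\cup N(K)\cup\bigcup\mathcal F$. It is generated by the strings, with the relations $\partial F=0$ for $F\in\mathcal F$. By Alexander duality it is torsion-free.

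Consider the following property of $\mathcal F$: the group $H(\mathcal F)$ has a basis $e_1,e_2,\dots$ such that each string is a non-zero multiple of some $e_i$. The set of all bigons has this property, with each string equal to some $\pm e_i$, because its relations only identify strings up to sign. Enlarge it to a maximal set $\mathcal F$ with the property. A choice of signs $\varphi(e_i)=\pm1$ defines a homomorphism $\varphi\colon H(\mathcal F)\to\mathbb Z$. Direct each string so that $\varphi$ is positive on it.

Suppose that $F$ is cyclic for some $\varphi$. Its segments do not cancel in $\partial F=\sum n_ie_i$, so $\sum|n_i|\geq2$ and $F\notin\mathcal F$. If only one $n_i$ were non-zero, adjoining $F$ would create torsion. If exactly two were non-zero, they would be coprime for the same reason. Adjoining $F$ would then make the two basis elements non-zero multiples of one new basis element, contrary to maximality. So at least three $n_i$ are non-zero. Hence $n(F)\geq3$, and $F$ is cyclic for at most a quarter of all $\varphi$.

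By \eqref{eq:euler} there are at most four such regions. We are therefore done unless there are exactly four and every $\varphi$ makes exactly one of them cyclic. In that case they are triangles and all other regions are bigons, so $\mathcal F$ is the set of bigons. The boundaries $t_1,\dots,t_4$ of the triangles have the form $\pm e_i\pm e_j\pm e_k$, and their sum is $[\partial P]=0$. For every $\varphi$, the four values $\varphi(t_i)$ are thus $\pm(3,-1,-1,-1)$ in some order. In particular $\varphi(t_1-t_2)\equiv0\pmod 4$. Changing one sign at a time shows that $t_1-t_2$ is divisible by $2$. But $t_1\neq\pm t_2$, as the two triangles are never cyclic together. So $t_1$ and $t_2$ are linearly independent, and adjoining both triangles creates $2$-torsion, a contradiction.
\end{proof}

Given an orientation, call a vertex a \emph{source} if both adjacent strings point away from it, and a \emph{sink} if both point toward it. Sources and sinks are the \emph{switches}, and they alternate along $K$.

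For a non-empty set $L$ of vertices, an \emph{$L$-edge} is an edge with at least one end in $L$. The $L$-edges cut $P$ into \emph{$L$-regions}. If $L$ contains all switches, then each arc of $\partial P$ in an $L$-region has a direction, so it makes sense to ask whether a disk $L$-region is cyclic. We call an orientation \emph{$L$-admissible} if $L$ contains all its switches and no disk $L$-region is cyclic.

For such an orientation, call a side of an $L$-edge a \emph{reversal} if the two adjacent arcs of $\partial P$ on that side both point toward the edge or both point away from it. Every $L$-region $F$ has at least $2\chi(F)$ reversals. If there are $e$ $L$-edges, then at least $2(\chi(P)+e)=2e-4$ of their $2e$ sides are reversals. That is,
\begin{equation}\label{eq:four}
\text{at most four sides of $L$-edges are not reversals.}
\end{equation}

By Claim \ref{cl:orientation}, the set of all vertices has an admissible orientation. Let $L$ be a minimal tight set that has an $L$-admissible orientation $o$.

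\begin{claim}\label{cl:noswitch}
The orientation $o$ has no switches.
\end{claim}

\begin{proof}
Otherwise let $S$ and $T$ be the sets of sources and sinks. An edge from a switch to a non-switch has exactly one reversal, and an edge from a source to a sink has none. So \eqref{eq:four} gives $\delta(S)+\delta(T)\leq4$, and hence $\delta(S)=\delta(T)=2$. After reversing $o$ if necessary, $w\notin S$. Then $S$ is a tight proper subset of $L$.

Each arc of $K$ between consecutive sources contains one sink. Define a new orientation $o'$ by directing the whole arc so that it crosses $D$ positively at that sink. The switches of $o'$ lie in $S$. By the minimality of $L$, some disk $S$-region $F$ is cyclic for $o'$.

Let $s$ be the number of points, interior to the arcs of $\partial P$ in $F$, that lie on vertices of $T$. Since $F$ is cyclic for $o'$, the curve $\partial P$ crosses $D$ in the same direction at all of them. By the parity rule, no edge joins two of them.

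We now count reversals for $o$. Let $k$ be the number of $L$-edges inside $F$. They cut $F$ into $k+1$ disk $L$-regions, which have at least $2k+2$ reversals in total. On the other hand, $s$ of these edges join a sink to a non-switch, so the $k$ edges contribute at most $2k-s$ reversals. Each edge on $\partial F$ has an end at a source. If its side in $F$ is a reversal, then $o$ points away from it. Around $\partial F$, such places alternate with the $s$ points where $o$ converges, so there are exactly $s$ of them. The total is at most $2k$, a contradiction.
\end{proof}

Thus $o$ is an orientation of $K$. By the parity rule, an $L$-edge joining vertices of opposite signs has no reversal. By \eqref{eq:four} there are at most two such edges. Splitting $L=L^+\sqcup L^-$ by sign, we get
\[ \delta(L^+)+\delta(L^-)\leq\delta(L)+4. \]
It follows that $L^+$ or $L^-$ is tight. This is clear if one of them is empty, so suppose that neither is. If $\delta(L)=0$, then both have $\delta=2$ and one of them misses $w$. If $\delta(L)=2$, then both miss $w$ and one of them has $\delta=2$.

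Let $S$ be this tight set, and let $\Lambda$ be the subgraph it spans. Every non-empty proper set of vertices has $\delta\geq2$, while $\delta(S)\leq2$. Hence $\Lambda$ is connected, and so is the subgraph spanned by the remaining vertices, if there are any. The latter contains $w$, so it lies outside the faces of $\Lambda$. Therefore $\Lambda$ is a web.

Finally, put $n=|S|$ and $h=\delta(S)/2\in\{0,1\}$. The web has $dn-h$ edges, and so it has $(d-1)n+1-h$ faces. Each has at least two corners, since $P$ is boundary-incompressible. The boundaries of the vertices in $S$ meet each $M_i$ in $dn$ arcs. At least $h$ of these are adjacent to an edge leaving $S$, and so are not corners of faces of $\Lambda$. If all faces lay in the same $M_i$, we would have
\[ 2\bigl((d-1)n+1-h\bigr)\leq dn-h, \]
that is, $(d-2)n+2\leq h$. This is impossible, so $\Lambda$ has faces in both $M_1$ and $M_2$. \qed

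\end{document}
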